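# Digit patterns in rational bases: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenbesser, Steiner and Thuswaldner proved that a word $w$ occurs $a^{-|w|}N\log_{a/b}N+O(N\log\log N)$ times in the base $a/b$ representations of $1,\dots,N$. Their proof uses self-affine tiles and Fourier analysis on a subring of the adèles. We give a short, self-contained proof that only counts integers in intervals. It also improves the error term to $O(N)$, which is the best possible order in general.

## 1. Introduction

Let $a>b\ge1$ be coprime integers, and put $\alpha=a/b$ and $\mathcal D=\{0,\dots,a-1\}$. In the number system of Akiyama, Frougny and Sakarovitch [1], every positive integer has a unique representation

$$
n=\frac1b\sum_{k=0}^{\ell(n)-1}\varepsilon_k(n)\alpha^k,
\qquad \varepsilon_k(n)\in\mathcal D,\quad \varepsilon_{\ell(n)-1}(n)\neq0. \tag{1}
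$$

Let $w$ be a word over $\mathcal D$ of length $|w|\ge1$. We say that $w$ *occurs in $n$ at position $k$* if

$$
\ell(n)\ge k+|w|\quad\text{and}\quad(\varepsilon_{k+|w|-1}(n),\dots,\varepsilon_k(n))=w .
$$

Let $S_w(N)$ be the total number of occurrences of $w$ in $1,\dots,N$.

### Previous results

For integer bases ($b=1$) the behaviour of $S_w(N)$ is classical. See Delange [4] for the sum of digits and Kirschenhofer [5] for blocks. For rational bases, the main theorem of Morgenbesser, Steiner and Thuswaldner [6] is

$$
S_w(N)=a^{-|w|}N\log_\alpha N+O(N\log\log N).
$$

They detect digits by self-affine tiles in $\mathbb R\times\prod_{q\mid b}\mathbb Q_q$, where $q$ runs over primes. Their proof needs a tiling theorem of Steiner and Thuswaldner [8], an estimate for the boundaries of the tiles, Fourier expansions of smoothed indicator functions, and bounds for character sums.

I know of no other proof of this theorem and no earlier improvement of its error term. Recent work concerns different distribution questions, such as the conjectured normality of minimal words [2] and the parity of the digit sum in base $3/2$ [3].

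### What is new

Unless indicated otherwise, implied constants depend only on $a$ and $b$.

**Theorem 1.** *For all coprime $a>b\ge1$, every nonempty word $w$ over $\mathcal D$, and every $N\ge1$,*

$$
S_w(N)=\frac{N}{a^{|w|}}\log_{a/b}N+O(N).
$$

This contains the theorem of [6], removes the factor $\log\log N$, and is uniform in $w$. The whole proof is in Section 2, and it uses no outside results.

The idea is as follows. Apart from leading zeros, occurrences at position $k$ are periodic in $n$ with period $a^{k+|w|}$. This counts them when $a^k$ is small compared with $N$. But $k$ goes up to $\log_\alpha N$, so for $b>1$ a positive proportion of the positions is out of reach.

We therefore delete low digits, moving position $k$ down to a position $r$ at which periodicity does apply. Deleting $s$ digits is a monotone map that differs from $n\mapsto n/\alpha^s$ by a bounded amount. The integers being counted form few intervals, and only the ends of these intervals contribute an error.

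Section 3 is not needed for Theorem 1. It sharpens the two corollaries of [6], shows that $O(N)$ cannot be replaced by $o(N)$, and derives a formula of Delange's type.

**Credit.** The division algorithm below, and the correspondence between final digits and residue classes, come from [1]. The geometric-series bound for iterated rounding is familiar from the Josephus problem [7]. Counting one position at a time, with an approximation of auxiliary depth $r$, is also the plan of [6]. The new step is Lemma 3, which makes the tiles and the Fourier analysis unnecessary.

## 2. Proof of Theorem 1

### Deleting digits

For integers $n\ge0$ let $T(n)=\lfloor bn/a\rfloor$, and let $T^k$ be the $k$-th iterate of this nondecreasing map. Put

$$
\varepsilon_k(n)=b\,T^k(n)-a\,T^{k+1}(n)\in\mathcal D .
$$

Telescoping gives, for every $j\ge0$,

$$
n=\alpha^jT^j(n)+\frac1b\sum_{i<j}\varepsilon_i(n)\alpha^i. \tag{2}
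$$

Since $T(n)<n$ for $n\ge1$, the iterates reach $0$. Hence the $\varepsilon_k(n)$ are the digits in (1), padded with zeros, and $\ell(n)$ is the least $j$ with $T^j(n)=0$. In particular, $T$ deletes the last digit. Bounding the sum in (2) by a geometric series gives

$$
\alpha^jT^j(n)\le n\le\alpha^j\bigl(T^j(n)+C\bigr),\qquad C=\frac{a-1}{a-b}. \tag{3}
$$

Fix $w$ and put $p=a^{-|w|}$. Let $A_k$ be the set of positive integers in which $w$ occurs at position $k$. For real $x\ge0$ let $A_k(x)=\#(A_k\cap[0,x])$. Since $T$ deletes the last digit,

$$
n\in A_{r+s}\iff T^s(n)\in A_r. \tag{4}
$$

If $n\in A_k$, then $T^k(n)\ge1$, so $n\ge\alpha^k$ by (3). Therefore

$$
S_w(N)=\sum_{0\le k\le\log_\alpha N}A_k(N). \tag{5}
$$

### Two counting lemmas

**Lemma 2 (periodicity).** *For integers $k\ge0$ and real $x\ge0$, we have $|A_k(x)-px|\le2a^k$.*

*Proof.* Let $j=k+|w|$. Multiplying (2) by $b^j$ gives

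$$
b^jn\equiv\sum_{i<j}\varepsilon_i(n)\,a^ib^{j-1-i}\pmod{a^j}.
$$

As $\gcd(a,b)=1$, the last $j$ digits of $n$ determine $n$ modulo $a^j$. So among any $a^j$ consecutive nonnegative integers, each of the $a^j$ possible strings of last $j$ digits appears exactly once. Exactly $a^k$ of these strings begin with $w$.

By (1) we have $n<a^{\ell(n)}$, so the condition $\ell(n)\ge j$ is automatic for $n\ge a^j$. Thus the block $[ia^j,(i+1)a^j)$ contains exactly $a^k$ elements of $A_k$ if $i\ge1$, and at most $a^k$ if $i=0$. With $q=\lfloor x/a^j\rfloor$, both $A_k(x)$ and $px$ therefore lie between $(q-1)a^k$ and $(q+1)a^k$. ∎

**Lemma 3 (rescaling).** *For integers $r,s\ge0$ and real $x\ge0$,*

$$
A_{r+s}(\alpha^sx)=\alpha^s\bigl(A_r(x)+O(x/\alpha^r)\bigr).
$$

*Proof.* By (4), the set $A_r\cap[0,x]$ is the disjoint union of the sets $\{n\le x:T^r(n)=m\}$ with $m\in A_0$. Each of these is an interval of integers, because $T^r$ is nondecreasing. By (3), it is empty unless $1\le m\le x/\alpha^r$. So $A_r\cap[0,x]$ is a disjoint union of at most $x/\alpha^r$ nonempty intervals.

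If $n\le\alpha^sx$, then $T^s(n)\le x$. By (4), such an $n$ belongs to $A_{r+s}$ exactly when $T^s(n)$ lies in one of these intervals. Let $I=\{u,\dots,v\}$ be one of them. By (3) and $v\le x$,

$$
\alpha^s(u+C)\le n\le\alpha^sv
\quad\Longrightarrow\quad
n\le\alpha^sx\ \text{ and }\ T^s(n)\in I
\quad\Longrightarrow\quad
\alpha^su\le n\le\alpha^s(v+C).
$$

The number of $n$ satisfying the middle condition thus lies between $\alpha^s(v-u-C)-1$ and $\alpha^s(v-u+C)+1$. So it equals $\alpha^s(\#I+O(1))$. Summing over the intervals proves the lemma. ∎

### Conclusion

Let $k\ge0$, and let $X\ge\alpha^k$ be real. For every integer $r\ge0$ we have

$$
A_k(X)=pX+O\bigl(\alpha^kb^r+X\alpha^{-r}\bigr). \tag{6}
$$

For $r\le k$, apply Lemma 3 with $s=k-r$ and $x=X/\alpha^s$, then apply Lemma 2 to $A_r(x)$, noting that $\alpha^sa^r=\alpha^kb^r$. For $r>k$, Lemma 2 alone gives (6), since $a^k\le\alpha^kb^r$.

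Choose $r$ with $a^r\le X/\alpha^k<a^{r+1}$, and put $\theta=\log\alpha/\log a>0$. Then

$$
\alpha^kb^r\le X\alpha^{-r}\le\alpha X(\alpha^k/X)^\theta,
$$

so (6) becomes

$$
A_k(X)=pX+O\bigl(X(\alpha^k/X)^\theta\bigr). \tag{7}
$$

Insert (7), with $X=N$, into (5). The main terms add up to $pN\log_\alpha N+O(N)$. The error bounds form a geometric progression with ratio $\alpha^\theta>1$ and largest term $O(N)$, so they add up to $O(N)$. This proves Theorem 1. ∎

## 3. Complements

### The sum of digits and normality

The next statement sharpens Corollaries 1 and 2 of [6].

**Corollary 4.**

(i) *The digit sum $s_{a/b}(n)=\sum_k\varepsilon_k(n)$ satisfies*

$$
\sum_{n\le N}s_{a/b}(n)=\frac{a-1}{2}N\log_\alpha N+O(N).
$$

(ii) *Concatenate the base $a/b$ representations of $1,2,3,\dots$. Among the first $X\ge2$ digits, the word $w$ occurs $a^{-|w|}X+O_w(X/\log X)$ times. In particular, the real number with this base $a$ expansion is normal in base $a$.*

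*Proof.* The sum in (i) equals $\sum_{d\in\mathcal D}d\,S_d(N)$, so Theorem 1 applies.

For (ii), note that (3) gives $\alpha^{\ell(n)-1}\le n\le C\alpha^{\ell(n)}$, so $\ell(n)=\log_\alpha n+O(1)$. Suppose the first $X$ digits contain exactly $N$ complete representations. Then $X=N\log_\alpha N+O(N)$, and so $N=O(X/\log X)$. Only $O_w(N)$ occurrences of $w$ fail to lie within one of these representations. The count is therefore $S_w(N)+O_w(N)=pX+O_w(N)$. ∎

### The error term is sharp

**Proposition 5.** *For every base $a/b$ and every $h\ge1$, there is a word of length $h$ for which the error in Theorem 1 is not $o(N)$.*

*Proof.* The function $\ell$ is nondecreasing, because $T$ is. Let $M$ be the least integer of a given large length. If $M\le n<\alpha M$, then $T(n)<M$, so $\ell(n)=\ell(M)$. Hence

$$
\sum_{|w|=h}S_w(N)=\sum_{n\le N}\max(\ell(n)-h+1,0)
$$

is an affine function of the integer $N\in[M,\alpha M)$. Put $d=\lfloor(\alpha-1)M/3\rfloor$. The second difference of this function at $M,M+d,M+2d$ is zero.

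The main terms of Theorem 1, summed over these words, give $N\log_\alpha N$. Its second difference at the same points is at least $d^2/(\alpha M\log\alpha)\gg M$. So the $a^h$ error terms cannot all be $o(N)$. ∎

### A formula of Delange's type

The same estimates identify the term of order $N$.

**Theorem 6.** *For every nonempty word $w$ there is a continuous function $\Phi_w$ of period $1$ such that*

$$
S_w(N)=a^{-|w|}N\log_\alpha N+N\,\Phi_w(\log_\alpha N)+O(N^{1-\delta}),
\qquad \delta=\frac{\theta}{1+\theta}.
$$

*Proof.* For real $t$ put $g_k(t)=\alpha^{-k-t}A_k(\alpha^{k+t})$. This vanishes for $t<0$. Lemma 3 with $x=\alpha^{r+t}$ says that $g_{r+s}(t)=g_r(t)+O(\alpha^{-r})$. So $g_k$ converges uniformly to a function $g$, and $g_k-g=O(\alpha^{-k})$.

Each $g_k$ is continuous apart from isolated jumps of size at most $\alpha^{-k}$, so $g$ is continuous. By (7), both $g_k(t)$ and $g(t)$ equal $p+O(\alpha^{-\theta t})$ for $t\ge0$.

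Define

$$
H(t)=\sum_{k\ge0}g(t-k)-pt .
$$

The sum is locally finite, so $H$ is continuous. For $t\ge0$ we have

$$
H(t+1)-H(t)=g(t+1)-p=O(\alpha^{-\theta t}).
$$

Hence $H(t+j)$ converges locally uniformly as the integer $j$ tends to infinity. The limit $\Phi_w(t)$ is continuous and has period $1$, and $H(t)=\Phi_w(t)+O(\alpha^{-\theta t})$ for $t\ge0$.

Now let $t=\log_\alpha N$. By (5),

$$
\frac{S_w(N)}N-pt-H(t)
=\sum_{0\le k\le t}(g_k-g)(t-k)
\ll\sum_{0\le k\le\delta t}\alpha^{-\theta(t-k)}+\sum_{k>\delta t}\alpha^{-k}
\ll N^{-\delta},
$$

because $\theta(1-\delta)=\delta$. Since $\delta<\theta$, we may replace $H(t)$ by $\Phi_w(t)$ within the same error. ∎
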